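# Symplectic fillings of tight lens spaces are Milnor fibers

Claude

*Autonomous unpublished manuscript*

## Abstract

The minimal symplectic fillings of the standard contact structure on a lens space are the Milnor fibers of a cyclic quotient singularity. For the virtually overtwisted structures, such an interpretation has been available only in special cases. We attach a reduced Cohen–Macaulay surface singularity to every tight contact structure on every lens space. We prove that each minimal symplectic filling is diffeomorphic to a Milnor fiber of this singularity, with the prescribed contact boundary.

We cut the resolution of the cyclic quotient singularity into toric pieces, one for each run of stabilizations of equal sign, and reglue them by maps that are not toric. The resulting surface degenerates to one that can be contracted to the required singularity.

## Introduction

The Milnor fiber of a smoothing of a complex surface singularity is a Stein domain, so it fills a contact 3-manifold. It is natural to ask how many of the fillings of a given contact manifold are produced in this way. For the standard structure on the lens space $L(p,q)$ the answer is: all the minimal ones. Lisca [Li] classified them and conjectured that they are the Milnor fibers of the corresponding cyclic quotient singularity. Némethi and Popescu-Pampu [NP] proved the conjecture.

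Most tight structures on lens spaces are not standard but virtually overtwisted. Their fillings were classified up to diffeomorphism by Etnyre–Roy [ER] and Christian–Li [CL], following partial results which include those of Fossati [Fo]. These structures cannot come from isolated singularities, whose links are universally tight [LO].

Non-isolated singularities do give examples. The Milnor fiber of $z^2=xy^k$ has boundary $L(2k,1)$ [MPW], with a non-standard contact structure when $k\geq2$ [Ca]. Starting from a question of Némethi and Szilárd [NS], Fossati [Fo, Chapter 4] studied which virtually overtwisted structures arise from hypersurfaces. He found strong obstructions; for instance, all rotation numbers have to vanish.

The problem therefore has to be posed for arbitrary surface singularities. In this form it is taken up in the recent preprint [MF], whose authors credit Némethi with suggesting it. They treat every lens space that carries non-standard tight structures. For *at least one* of these structures they realize all minimal fillings as Milnor fibers of non-normal toric singularities. Here we settle the problem for all tight structures.

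**Theorem 1.** *Let $\xi$ be a tight contact structure on $L(p,q)$. There is a reduced Cohen–Macaulay complex surface singularity $(V_\xi,0)$ with the following property. For every minimal symplectic filling $W$ of $(L(p,q),\xi)$ there is a smoothing of $V_\xi$ whose Milnor fiber*

- *is orientation-preservingly diffeomorphic to $W$, and*
- *has contact boundary contactomorphic to $(L(p,q),\xi)$.*

Conversely, a Milnor fiber is Stein and hence minimal. So, up to diffeomorphism, the minimal fillings of $\xi$ are exactly the Milnor fibers of $V_\xi$ that have $\xi$ on the boundary. Since every tight structure on a lens space is Stein fillable, we also obtain:

**Corollary 2.** *A contact structure on a lens space bounds the Milnor fiber of a surface singularity if and only if it is tight.*

The idea of the proof comes from the Danielewski surface $x^ky=u(u-1)$, which is the Milnor fiber in the example above. It is the union of two planes, with coordinates $(x,u/x^k)$ and $(x,(u-1)/x^k)$. Smoothly, gluing by $u\mapsto u-1$ has the effect of a toric gluing in which one of the two charts has been complex conjugated. We insert a gluing of this kind wherever the stabilizations defining $\xi$ change sign. The main task is to show that a surface assembled with any number of such gluings is still a Milnor fiber. For this we use toric degenerations in the manner of Mumford [Mu], and the blowing down of deformations [Ri]. The latter is a known source of smoothings of non-normal singularities, see [Po].

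Section 1 collects the results we need about lens spaces and their fillings. In Section 2 we construct $V_\xi$, and in Section 3 we construct its smoothings and prove Theorem 1. Section 4 contains an example and a question.

## 1. Background notions

### 1.1 Smoothings and Milnor fibers

A *smoothing* of a reduced surface germ $(V,0)$ is a flat holomorphic map $t:(\mathcal V,0)\to(\mathbb C,0)$ whose central fiber is $V$ and whose other fibers are smooth. The singularity of $V$ need not be isolated. Embed $\mathcal V$ in a complex vector space. For small $\varepsilon$ and $0<|t|\ll\varepsilon$, the part of the fiber over $t$ where $\|\cdot\|^2\le\varepsilon$ is a Stein domain, called the *Milnor fiber*. The complex tangencies define a tight contact structure on its boundary.

Throughout, $\Delta$ is a small disk around $0\in\mathbb C$. We will produce smoothings with the following result.

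**Theorem** ([Ri], [KS]). *Let $\mathcal Y\to\Delta$ be a holomorphic map from a complex space. Suppose that its central fiber has a proper map onto a Stein space which contracts a compact connected curve $E$ and is an isomorphism elsewhere. Then some neighborhood of $E$ in $\mathcal Y$ has a Remmert reduction, that is, a proper map $\Phi$ onto a Stein space with $\Phi_*\mathcal O=\mathcal O$.*

### 1.2 Contact structures on lens spaces

Write $p/q=[a_1,\dots,a_n]$ with all $a_k\ge2$. Then $L(p,q)$ bounds the linear plumbing $X_\Lambda$ of spheres $\Sigma_1,\dots,\Sigma_n$, where $\Sigma_k^2=-a_k$ and $\Sigma_k\cdot\Sigma_{k+1}=1$.

By [Gi] and [Ho], every tight structure is isotopic to one obtained by Legendrian surgery on a chain of unknots $L_1,\dots,L_n$, where $L_k$ has been stabilized $a_k-2$ times. The rotation number $r_k$ of $L_k$ is the sum of the signs of its stabilizations. We denote this structure by $\xi_r$. It bounds a Stein structure $J_r$ on $X_\Lambda$ with $\langle c_1(J_r),\Sigma_k\rangle=r_k$.

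The next lemma restates the known fact that these structures have distinct spin$^c$ structures.

**Lemma 1.1.** *Let $J$ be an almost complex structure on $X_\Lambda$ with $c_1(J)=c_1(J_r)$. If a tight structure on $L(p,q)$ is homotopic to the field of $J$-complex tangencies, then it is isotopic to $\xi_r$.*

*Proof.* The structure is isotopic to some $\xi_{r'}$. The spin$^c$ structures of $J$ and $J_{r'}$ agree on the boundary. Hence $(r-r')/2=Qv$, where $Q$ is the intersection matrix and $v\in\mathbb Z^n$. Suppose $v\neq0$, and let $k$ be the first index at which $|v_k|$ is maximal. Then
$$|(Qv)_k|\ge a_k|v_k|-|v_k|-(|v_k|-1)>a_k-2.$$
This is impossible, because $|r_k|,|r'_k|\le a_k-2$. ∎

From now on $\xi=\xi_r$ is fixed. Put
$$d_k=1+\sum_{l\le k}(a_l-2),\qquad e=d_n,\qquad I_k=\{d_{k-1},\dots,d_k\}.$$
List the signs of all the stabilizations as $\eta_1,\dots,\eta_{e-1}$, so that those of $L_k$ are the $\eta_i$ with $d_{k-1}\le i<d_k$. The order within each component is chosen once and for all.

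Let $c_1<\dots<c_h$ be the indices $c$ with $\eta_{c-1}\ne\eta_c$, and put $c_0=0$ and $c_{h+1}=e+1$. The structure $\xi$ is universally tight exactly when $h=0$. For $h\geq1$ and $0\le j\le h$, let $\kappa_j$ be the common value of the signs $\eta_i$ with $c_j\le i<c_{j+1}$. The signs $\kappa_j$ alternate.

**Definition 1.2.** A *cut* is a sequence $\gamma_1,\dots,\gamma_h$ in $\{1,\dots,n\}$ with $c_j\in I_{\gamma_j}$ for all $j$. We put $\gamma_0=0$, $\gamma_{h+1}=n+1$ and
$$\Lambda_j=\{k:\gamma_j<k<\gamma_{j+1}\}\qquad(0\le j\le h).$$

Every cut is non-decreasing, and it may have repeated entries. If $k\in\Lambda_j$, then $c_j\le d_{k-1}\le d_k\le c_{j+1}$. So all stabilizations of $L_k$ have sign $\kappa_j$.

### 1.3 Stein fillings

We use two classification results. All diffeomorphisms in their statements preserve orientation.

**Theorem** ([Li], [NP]). *Every minimal symplectic filling of a universally tight lens space is diffeomorphic to a Milnor fiber of the corresponding cyclic quotient singularity.*

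This is the case $h=0$ of Theorem 1, so **we assume $h\ge1$ from now on**.

**Theorem** ([ER], [CL]). *Let $W$ be a minimal symplectic filling of $(L(p,q),\xi_r)$. There is a set $D\subset\{1,\dots,n\}$ with the following properties. Deleting the knots $L_k$, $k\in D$, leaves subchains, each having stabilizations of at most one sign. Moreover $W$ is diffeomorphic to the result of attaching the 2-handles $L_k$, $k\in D$, to a boundary connected sum of Stein fillings of the universally tight lens spaces defined by these subchains.*

**Proposition 1.3.** *Let $W$ be a minimal symplectic filling of $(L(p,q),\xi)$. For some cut, $W$ is obtained from $X_\Lambda$ by replacing a regular neighborhood of each non-empty chain of spheres $\Lambda_j$ with a manifold $W_j$ that has the following property. Take any orientation-preserving identification of $\partial W_j$ with the link of the cyclic quotient singularity of $\Lambda_j$. Then this identification extends to a diffeomorphism of $W_j$ with a Milnor fiber of that singularity.*

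*Proof.* Let $D$ be as above. For $1\le j\le h$, the indices $k$ with $c_j\in I_k$ form an interval. The corresponding knots carry the two opposite stabilizations $\eta_{c_j-1}$ and $\eta_{c_j}$. So this interval meets $D$, and we choose $\gamma_j$ in the intersection.

Attach first the handles indexed by $D\setminus\{\gamma_1,\dots,\gamma_h\}$. This gives a boundary connected sum of Stein fillings $W_j$ of the universally tight lens spaces defined by the $\Lambda_j$. Each $W_j$ is diffeomorphic to a Milnor fiber.

It remains to adjust the boundary identification. By [Bo], an orientation-preserving diffeomorphism of the link is isotopic to one induced by the identity of $\mathbb C^2$, complex conjugation, the exchange of coordinates, or the composite of the last two. So it comes from a holomorphic or antiholomorphic automorphism of the singularity. Such an automorphism carries smoothings to smoothings. ∎

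## 2. A singularity for each tight structure

In this section we construct a family of surfaces $\mathcal Y\to\Delta$ for every cut. Its central fiber does not depend on the cut, and it contracts to $V_\xi$. The construction involves a large integer $\ell$, which is fixed in Section 2.3.

### 2.1 The toric pieces

Choose $\nu_0,\dots,\nu_{n+1}\in\mathbb Z^2$ with $\det(\nu_0,\nu_1)=1$ and $\nu_{k-1}+\nu_{k+1}=a_k\nu_k$. These vectors span the rays of the fan of the minimal resolution of the cyclic quotient singularity. Let $D_k$ be the divisor of $\nu_k$. We regard $X_\Lambda$ as a neighborhood of $D_1\cup\dots\cup D_n$, invariant under the compact torus, with $\Sigma_k=D_k$.

Let $M$ be the dual lattice, write $\chi^m$ for the character of $m\in M$, and put $\mu_k=\det(\nu_k,\cdot)\in M$. Define $m_0=\mu_0$ and $m_{e+1}=-\mu_{n+1}$. For $i\in I_k$ define $m_i$ by
$$\langle m_i,\nu_{k-1}\rangle=1+i-d_{k-1},\qquad\langle m_i,\nu_k\rangle=1,\qquad\langle m_i,\nu_{k+1}\rangle=1+d_k-i.\tag{1}$$
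These definitions agree on $I_k\cap I_{k+1}$. The characters $z_i=\chi^{m_i}$ are the usual generators of the ring of the cyclic quotient singularity.

Since all $a_k\ge2$, the vectors $m_1,\dots,m_e$ are positive on every $\nu_k$. We have
$$m_{i+1}=m_i-\mu_k\qquad\text{if } i,i+1\in I_k.\tag{2}$$
The pairs $(m_i,m_{i+1})$, and the pairs $(\mu_k,m_i)$ with $i\in I_k$, are therefore bases of $M$, all with the same orientation.

Fix a cut. For $0\le j\le h$, let $T_j$ be the affine toric surface of the cone $\sigma_j$ spanned by $\nu_{\gamma_j}$ and $\nu_{\gamma_{j+1}}$. There are three cases:

- if $\Lambda_j\neq\emptyset$, then $T_j$ is the cyclic quotient singularity with resolution chain $\Lambda_j$;
- if $\gamma_{j+1}=\gamma_j+1$, then $T_j=\mathbb C^2$;
- if $\gamma_{j+1}=\gamma_j$, then $T_j=\mathbb C\times\mathbb C^*$.

The dual cone $\sigma_j^\vee$ is divided into unimodular cones by the sequence
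$$\mu_{\gamma_j},\ m_{c_j},\ m_{c_j+1},\ \dots,\ m_{c_{j+1}},\ -\mu_{\gamma_{j+1}}.$$
We name the corresponding functions on $T_j$
$$\hat x,\quad u=z_{c_j},\quad z_{c_j+1},\ \dots,\quad v=z_{c_{j+1}},\quad\hat y.$$

**Convention.** For $j=0$ the first two vectors coincide. We then omit the first one, do not use the name $u$, and ignore all statements about $\hat x$, $x$ and $u$. For $j=h$ we do the same with the last vector and with $\hat y$, $y$ and $v$.

Put $\zeta=1/\hat x$. Expanding in the basis $(\mu_{\gamma_j},m_{c_j})$ shows that each of $z_{c_j+1},\dots,z_{c_{j+1}},\hat y$ has the form
$$\zeta^\alpha u^\beta,\qquad\alpha\ge1,\quad\beta\ge0.\tag{3}$$
Here $\beta\ge1$ for the $z_i$, and $\alpha=1$ for $z_{c_j+1}$. The symmetric statement holds for $\zeta'=1/\hat y$ and $v$.

We now degenerate $T_j$. Let $\varphi:\sigma_j^\vee\to\mathbb R$ be linear on each of the unimodular cones, zero on the vectors $m_i$, and equal to $\ell$ on the vectors of $\hat x$ and $\hat y$. This function is convex, since it is non-negative and bends only along the edges of the cone on which it vanishes. The monomials $t^k\chi^m$ with $m\in\sigma_j^\vee\cap M$ and $k\ge\varphi(m)$ therefore span the ring of a normal toric threefold $\mathcal T_j$. This ring is generated by
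$$t,\qquad x=t^\ell\hat x,\qquad z_{c_j},\dots,z_{c_{j+1}},\qquad y=t^\ell\hat y.$$

The fibers of $\mathcal T_j$ over $t\neq0$ are copies of $T_j$. Modulo $t$, the monomials $t^{\varphi(m)}\chi^m$ form a basis, and the product of two of them vanishes unless their exponents lie in a common cone of linearity of $\varphi$. So the central fiber is reduced, and it consists of:

- the toric surface $S_j$ with coordinates $z_{c_j},\dots,z_{c_{j+1}}$;
- a plane with coordinates $(x,u)$, attached to $S_j$ along the $u$-axis;
- a plane with coordinates $(y,v)$, attached to $S_j$ along the $v$-axis.

In these coordinates the central fiber does not depend on the cut.

By (3), the open set $\{u\ne0\}$ of $\mathcal T_j$ is
$$\{(u,x,\zeta,t):x\zeta=t^\ell,\ u\ne0\}.\tag{4}$$
Similarly, the open set $\{v\neq0\}$ is given by $y\zeta'=t^\ell$.

### 2.2 Gluing the pieces

Let $\Pi$ be the complement in $\mathbb P^1$ of the closed disks of radius $1/6$ around $0$ and $1$. For $1\le j\le h$ we define a threefold $\mathcal N_j$ over $\Pi$, called a *neck*. Over finite values $u\in\Pi$ it is
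$$\{(u,X,Z,t):XZ=t^\ell\}.$$
Near $u=\infty$ we use the chart
$$w=1/u,\qquad X_\infty=uX,\qquad Z_\infty=u^{\ell-1}Z,\qquad t_\infty=ut,$$
in which
$$X_\infty Z_\infty=t_\infty^\ell,\qquad t=wt_\infty.\tag{5}$$
The closure of the curve $X=Z=t=0$ is a copy of $\Pi$.

Write $c=c_j$. Define $\beta$ and $\beta'$ by $z_{c+1}=\zeta u^\beta$ on $\mathcal T_j$ and $z_{c-1}=\zeta'v^{\beta'}$ on $\mathcal T_{j-1}$. Then $m_{c-1}+m_{c+1}=(\beta+\beta')m_c$, so $\beta+\beta'$ does not depend on the cut.

In each $\mathcal T_j$ take a thin neighborhood of the disks of radius $1/3$ in the $u$-axis and the $v$-axis. In each neck take a thin neighborhood of $\Pi$. Using (4), glue $\mathcal N_j$ to $\mathcal T_j$ over $1/6<|u|<1/3$ by identifying the two coordinates $u$ and setting
$$X=x(u-1)^{\beta'},\qquad Z=\zeta(u-1)^{-\beta'}.\tag{6}$$
Glue $\mathcal N_j$ to $\mathcal T_{j-1}$ over $1/6<|u-1|<1/3$ by
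$$v=u-1,\qquad X=yu^\beta,\qquad Z=\zeta'u^{-\beta}.\tag{7}$$
Both gluings preserve $t$.

The $j$-th copy of $\Pi$ closes up to a smooth rational curve $E_j$. The curves $E_j$ and $E_{j+1}$ meet at the origin of $\mathcal T_j$. We obtain a threefold $\mathcal Y$, regarded as a germ along the chain $E=E_1\cup\dots\cup E_h$, together with a flat map $t:\mathcal Y\to\Delta$. Locally, $\mathcal Y$ is a normal toric variety.

### 2.3 The central fiber

The central fiber $Y$ of $\mathcal Y$ is reduced. It has $2h+1$ irreducible components:

- The surface $C_j=\{w=0\}\subset\mathcal N_j$. It is a Cartier divisor of $\mathcal Y$ and meets $E$ in a single point of $E_j$.
- The surface $A_j$ formed by the closure of $\{Z=t=0\}\subset\mathcal N_j$ and the two adjacent planes. It is smooth. The conormal section $X$ along $E_j$ has a single simple zero, at infinity, so $E_j$ is a $(-1)$-curve in $A_j$.
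- The normal surface $S$ formed by all the $S_j$ and the closures of the surfaces $\{X=t=0\}\subset\mathcal N_j$. It contains all of $E$.

In the minimal resolution of $S$, the preimage of $E$ is a chain of smooth rational curves. Along the strict transform of $E_j$, the function $Z$ gives a meromorphic conormal section. It has a zero of order $\ell-1$ at infinity, and its orders at $0$ and $1$ are independent of $\ell$. We fix $\ell\geq 2$ so large that, for all of the finitely many cuts, these strict transforms have self-intersection at most $-2$. Then $E\subset S$ contracts to a cyclic quotient singularity.

**Lemma 2.1.** *The germ $(Y,E)$ does not depend on the cut.*

*Proof.* The central fibers of the pieces do not depend on the cut, so only the gluings have to be compared. A change of cut replaces $(\beta,\beta')$ by $(\beta+k,\beta'-k)$ for some integer $k$.

For every cut, the function $Zu^\beta(u-1)^{\beta'}$ is glued to $z_{c+1}$ on one side and to $z_{c-1}$ on the other. So the change in the gluing of $Z$ is undone by $Z\mapsto(1-w)^kZ$. This is an automorphism of the central fiber of the neck. At infinity this follows from (5), because $wt_\infty=0$ on the central fiber.

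The gluing of $X$ changes by $(u-1)^{-k}$ near $u=0$ and by $u^k$ near $u=1$. Both factors are units on the corresponding disks. We absorb them by rescaling $x$ and $y$ on the two attached planes, which affects no other component. ∎

Below, the cohomology of a sheaf on $Y$ means the direct limit over neighborhoods of $E$.

**Lemma 2.2.** *We have $H^1(\mathcal O_Y)=0$. There is a proper map from $Y$ onto a reduced surface germ, with local ring $H^0(\mathcal O_Y)$, which contracts $E$ and is an isomorphism elsewhere.*

*Proof.* Let $\mathcal I$ be the ideal of $S\cup\bigcup A_j$ in $Y$. The local descriptions above show that $\mathcal O_Y$ has a filtration with successive quotients
$$\mathcal I,\qquad\bigoplus_j\mathcal O_{A_j}(-E_j),\qquad\mathcal O_S.$$
Each quotient has vanishing $H^1$. For $\mathcal I$, this is because its support meets $E$ in a finite set. For the second, it is because $E_j$ is a $(-1)$-curve in $A_j$. For the third, it is because $S$ is a normal partial resolution of a rational singularity. Hence $H^1(\mathcal O_Y)=0$, and sections of the quotients lift to functions on $Y$.

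Lift the following sections: the function $t_\infty$ on each $C_j$, the functions $X$ and $uX$ on each $A_j$, and generators of the maximal ideal of the contraction of $S$. The common zero set of the lifts is exactly $E$. They therefore define a map which is proper on a suitable neighborhood of $E$. No component of $Y$ contains a compact curve near $E$ other than those in $E$. So the Stein factorization of this map is the required contraction. ∎

**Definition 2.3.** We let $(V_\xi,0)$ be the germ obtained by contracting $E$ in $Y$.

**Lemma 2.4.** *Let $\mathcal Y'\to\Delta$ be any flat family with central fiber $Y$. Let $\Phi:\mathcal Y'\to\mathcal V$ be the Remmert reduction near $E$. Then $\mathcal V\to\Delta$ is a flat deformation of $V_\xi$ at the point $0=\Phi(E)$. Moreover, $V_\xi$ is Cohen–Macaulay.*

*Proof.* The reduction exists by Lemma 2.2 and Section 1.1, and $\Phi^{-1}(0)=E$. Consider the sequence
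$$0\to\mathcal O_{\mathcal Y'}\xrightarrow{\ t\ }\mathcal O_{\mathcal Y'}\to\mathcal O_Y\to0.$$
Since $H^1(\mathcal O_Y)=0$, multiplication by $t$ is surjective on the stalk $(R^1\Phi_*\mathcal O_{\mathcal Y'})_0$. This stalk is finitely generated, so it vanishes by Nakayama's lemma. It follows that $t$ is not a zero divisor in $\mathcal O_{\mathcal V,0}$ and that $\mathcal O_{\mathcal V,0}/(t)=H^0(\mathcal O_Y)$.

For the last claim, take $\mathcal Y'=\mathcal Y$, which has rational singularities. The map $\Phi$ is bimeromorphic. Near $0$ its fibers have dimension at most one, so all higher direct images of $\mathcal O_{\mathcal Y}$ vanish there. Thus $\mathcal V$ has rational singularities. It is therefore Cohen–Macaulay, and so is its Cartier divisor $V_\xi$. ∎

## 3. Proof of Theorem 1

Let $W$ be a minimal filling of $(L(p,q),\xi)$. Take a cut and manifolds $W_j$ as in Proposition 1.3.

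For $\Lambda_j\neq\emptyset$, the link of $T_j$ is naturally identified with the boundary of a neighborhood of the chain $\Lambda_j$ in $X_\Lambda$. We use this identification if $\kappa_j=-1$, and its composite with complex conjugation if $\kappa_j=1$. Choose a smoothing of $(T_j,0)$ whose Milnor fiber is $W_j$ relative to this identification.

### Step 1: smooth the quotient points

Write $\mathbf z=(x,z_{c_j},\dots,z_{c_{j+1}},y)$ for the coordinates of $\mathcal T_j$ other than $t$.

**Lemma 3.1.** *Let $\Lambda_j\ne\emptyset$, and let $N$ be large. The part of $\mathcal T_j$ where $\|\mathbf z\|<1$ and $t$ is small has a flat deformation $\mathcal U_j$, with parameter $s$, such that:*

1. *for each $t\ne0$, the resulting family in $s$ is an open subset of the chosen smoothing of $T_j$, with parameter $t^Ns$;*
2. *along the annulus $1/6\le|u|\le1/3$ of the $u$-axis, the coordinates (4) extend to an isomorphism over $(t,s)$ with $\{x\zeta=t^\ell\}\times\Delta$, and similarly along the $v$-axis.*

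*Proof.* Choose an integral vector $\lambda$ in the interior of $\sigma_j$. Give $t$ degree $-1$, and give the coordinate $t^{\varphi(m)}\chi^m$ degree $\langle m,\lambda\rangle-\varphi(m)$. After replacing $\lambda$ by a multiple, all coordinates in $\mathbf z$ have positive degree. Let $\psi_t$ multiply each of them by $t$ raised to its degree. For $t\neq0$, the map $\psi_t$ sends the fiber of $\mathcal T_j$ over $t$ to the fiber over $1$. As a map of $T_j$, it is the action of an element of the torus. Every homogeneous polynomial $f$ satisfies
$$f(\mathbf z,t)=t^{-\deg f}f(\psi_t\mathbf z,1).$$

Choose homogeneous generators $f_\alpha$ of the ideal of $\mathcal T_j$, and finitely many homogeneous generators of the relations among them. The polynomials $f_\alpha(\mathbf z,1)$ generate the ideal of $T_j$. The smoothing is defined by holomorphic extensions $F_\alpha(\mathbf z,s)$ of these polynomials. By flatness, the chosen relations, taken at $t=1$, extend to relations among the $F_\alpha$. Put
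$$\widetilde F_\alpha(\mathbf z,t,s)=t^{-\deg f_\alpha}F_\alpha(\psi_t\mathbf z,t^Ns),$$
and rescale the coefficients of the extended relations in the same way.

For large $N$, all these functions are holomorphic for $\|\mathbf z\|<1$ and small $(t,s)$. They agree with the original polynomials modulo $st^{\ell+1}$. Since the relations lift, $\mathcal U_j=\{\widetilde F_\alpha=0\}$ is a flat deformation of $\mathcal T_j$. The map $\psi_t$ gives the first assertion.

On $\mathcal T_j$ we have $xz_{c_j+1}=t^\ell u^\beta$. On $\mathcal U_j$ we therefore have
$$xz_{c_j+1}=t^\ell(u^\beta+stG)$$
for a holomorphic function $G$. Near the annulus, define $\zeta=z_{c_j+1}/(u^\beta+stG)$. Then $(u,x,\zeta,t,s)$ maps $\mathcal U_j$ to $\{x\zeta=t^\ell\}\times\Delta$. This map is an isomorphism modulo $s$, so by flatness it is an isomorphism near the annulus. The same argument applies to the $v$-axis. ∎

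If $\Lambda_j=\emptyset$, put $\mathcal U_j=\mathcal T_j\times\Delta$. Glue the $\mathcal U_j$ to the products $\mathcal N_j\times\Delta$ by (6) and (7). This gives a flat family of surfaces $Y_{t,s}$ near $E$, which restricts to $\mathcal Y$ over $s=0$. It has the following properties.

- **(a)** If $ts\ne0$, then $Y_{t,s}$ is smooth.
- **(b)** If $t\ne0$, the singular points of $Y_{t,0}$ are the origins of the $T_j$ with $\Lambda_j\neq\emptyset$. Varying $s$ induces the chosen smoothings at these points.
- **(c)** Near every point of $Y\setminus E$, the total space has coordinates $(w_1,w_2,w_3,s)$ in which $t=w_1$ or $t=w_1w_2$.

At smooth points of $Y$, property (c) follows from flatness. The other points of $Y\setminus E$ lie on the curves $C_j\cap S$ and $C_j\cap A_j$, where it follows from (5).

### Step 2: contract the compact curve

Let $\mathcal Y'$ be the restriction of the family to the line $s=t$. Let $\Phi:\mathcal Y'\to\mathcal V$ be its Remmert reduction.

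**Proposition 3.2.** *The map $\Phi$ is an isomorphism over $t\neq0$ near $0\in\mathcal V$, and $\mathcal V\to\Delta$ is a smoothing of $V_\xi$.*

*Proof.* By Lemma 2.4 and property (a), it is enough to prove the first claim. The line bundle $\mathcal O(C_1+\dots+C_h)$ has degree one on each $E_j$. So it is ample on $\Phi^{-1}(0)$, and hence on all nearby fibers of $\Phi$. It is trivial where $t\ne0$, because the $C_j$ lie in the central fiber. The fibers of $\Phi$ over $t\neq0$ are therefore finite. Since $\Phi_*\mathcal O=\mathcal O$, the claim follows. ∎

The Milnor fiber of this smoothing is
$$F=Y_{t,t}\cap\{\|\Phi\|^2\le\varepsilon\}.$$

### Step 3: replace the Milnor ball by an explicit neighborhood

Put $g_0=z_0$, $g_h=z_{e+1}$, and $g_j=uv$ for $0<j<h$. On $\mathcal U_j$ define
$$\rho_j=|t|^2+|x|^2+|y|^2+|g_j|^2.$$
On the $j$-th neck define
$$\rho'_j=(1+|u|^2)(|t|^2+|X|^2)+(1+|u|^2)^{\ell-1}|Z|^2.$$
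The function $\rho'_j$ is real analytic at infinity as well.

On the overlaps, interpolate between these functions using a piecewise polynomial $C^2$ cutoff of $|u|$, respectively $|v|$, which varies only between $1/5$ and $1/4$. We get a non-negative subanalytic $C^2$ function $\rho$ on the total space of the two-parameter family. Its zero set in $Y$ is $E$. For small $\varepsilon$ and $0<|t|\ll\varepsilon$, put
$$F_0=Y_{t,0}\cap\{\rho\le\varepsilon\}.$$

**Lemma 3.3.** *The manifold $F$ is obtained from $F_0$ by replacing conical neighborhoods of the singular points with the $W_j$. Outside these neighborhoods, the identification preserves the almost complex structure up to homotopy.*

*Proof.* We follow the usual argument for the uniqueness of algebraic neighborhoods [Du]. On $\mathcal Y'$ consider the functions $\rho^\tau=(1-\tau)\rho+\tau\|\Phi\|^2$, for $0\le\tau\le1$. Stratify $Y\setminus E$ by its smooth part and its double curves.

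Near $E$, no $\rho^\tau$ has a critical point on a stratum. Otherwise the curve selection lemma would give an arc, starting on $E$ and then lying in a stratum, each point of which is critical for some $\rho^\tau$. This is impossible, because both $\rho$ and $\|\Phi\|^2$ have positive derivative along such an arc just after its starting point.

Fix a small $\varepsilon$. By (c), the fibers near a double curve are tangent to the direction $\partial/\partial w_3$ of that curve. By compactness, all the hypersurfaces $\{\rho^\tau=\varepsilon\}$ are therefore transverse to $Y_{t,t}$ for small $t\neq0$. So $F$ is isotopic in $Y_{t,t}$ to $Y_{t,t}\cap\{\rho\le\varepsilon\}$.

For the same reason, $\{\rho=\varepsilon\}$ is transverse to $Y_{t,s}$ for all small $(t,s)$ with $t\ne0$. By (a) and Ehresmann's theorem, we may keep $t$ fixed and take $s\neq0$ arbitrarily small. The claim now follows from (b). ∎

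### Step 4: identify the diffeomorphism type

Let $\widetilde F_0$ be the minimal resolution of $F_0$.

**Proposition 3.4.** *There is an orientation-preserving diffeomorphism $\widetilde F_0\cong X_\Lambda$. Near the exceptional curves of $T_j$, it is the toric identification if $\kappa_j=-1$ and its complex conjugate if $\kappa_j=1$.*

*Proof.* We divide $F_0$ into toric blocks and round handles.

*The blocks.* Put
$$B_j=\{\rho_j\le\varepsilon,\ |\hat x|\le2,\ |\hat y|\le2\}\subset T_j.$$
This is a compact, logarithmically convex domain, invariant under the compact torus. As $\varepsilon\to0$ it shrinks into the toric boundary of $T_j$, where $u$ and $v$ vanish. So we may assume that $|u|,|v|<1/6$ on $B_j$. Then $\rho=\rho_j$ on $B_j$, and $B_j\subset F_0$.

By (3), the face $|\hat x|=2$ of $B_j$ is a solid torus. It is the product of the circle with coordinate $\arg\hat x$ and a round disk with coordinate $u$. The face $|\hat y|=2$ is described in the same way by $\arg\hat y$ and $v$.

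*The handles.* For $1\le j\le h$, let $H_j$ be the union of three parts of $F_0$: the part in the neck $\mathcal N_j$, the part in $T_j$ where $|\hat x|\ge2$, and the part in $T_{j-1}$ where $|\hat y|\ge2$. For small $\varepsilon$, these last inequalities hold automatically on the overlaps with the neck.

By (3), the conditions $|\hat x|\ge2$ and $|u|<1/3$ on $T_j$ imply $|v|<1/6$ and $|\hat y|\le1/2$. So the $H_j$ are pairwise disjoint, and
$$F_0=B_0\cup H_1\cup B_1\cup\dots\cup H_h\cup B_h,$$
with consecutive pieces meeting along the faces described above.

The functions $u$ and $\hat X=X/t^\ell$ extend, by (6) and (7), to coordinates that embed $H_j$ in $\mathbb C\times\mathbb C^*$. In these coordinates $\rho$ depends only on $u$ and $|\hat X|$. For fixed $u$ it is a non-negative combination of powers of $|\hat X|$, so it is convex in $\log|\hat X|$. Hence $H_j=S^1\times G_j$, where $G_j\subset\mathbb C\times\mathbb R$ meets each line $\{u\}\times\mathbb R$ in a compact interval, possibly empty.

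For $|u|\le2$ and small $t$, this interval contains the value given by $|\hat X|=|t|^{-\ell/2}$ in its interior. For $|u|\ge2$ we have $\rho=\rho'_j$. This function is radial in $u$, strictly increasing and unbounded in $|u|$, and strictly convex in $\log|\hat X|$. So the intervals are non-empty exactly over a closed disk, and they reduce to points exactly over its boundary. Thus $G_j$ is a 3-ball.

The two faces give disjoint disks in $\partial G_j$, with coordinates $u$ and $v=u-1$. Both disks lie on the lower boundary of $G_j$, so their coordinates induce the same orientation of $\partial G_j$. We can therefore identify $G_j$ with $D^2\times[0,1]$ in such a way that the two ends are parametrized, up to scale, by $u$ and $\bar v$. The factors $(u-1)^{\beta'}$ and $u^\beta$ in (6) and (7) are units on the respective disks, so they do not affect the attaching maps up to isotopy. Inserting $H_j$ thus amounts to gluing the faces of $B_{j-1}$ and $B_j$ by
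$$(\arg\hat x,\,u)=(\arg\hat y,\,\bar v).\tag{8}$$

*Comparison with the plumbing.* Cut $X_\Lambda$ along $h$ invariant solid tori, the $j$-th one lying over a circle $|\chi^{\mu_{\gamma_j}}|=\text{const}$ in $D_{\gamma_j}$. If several $\gamma_j$ coincide, take parallel circles in their natural order.

The $j$-th piece and the resolution $\widetilde B_j$ of $B_j$ are invariant domains in the resolution of $T_j$. Their orbit spaces are disks with the same faces and isotropy groups. So they are equivariantly diffeomorphic [OR]. The diffeomorphism can be taken to be the identity near the exceptional curves and to preserve the orientations of the domains and of the toric divisors.

In $X_\Lambda$, the function $\hat x$ of one piece is the inverse of the function $\hat y$ of the previous piece, while $u=v$. So the pieces are glued by
$$(\arg\hat x,\,u)=(-\arg\hat y,\,v).\tag{9}$$
Now apply complex conjugation to every block with $\kappa_j=1$. This preserves the orientation of the block. Since the $\kappa_j$ alternate, exactly one side of each gluing is conjugated, and (9) becomes (8). ∎

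By Lemma 3.3, Proposition 3.4 and our choice of smoothings, $F$ is orientation-preservingly diffeomorphic to $W$.

### Step 5: compute the rotation numbers

**Proposition 3.5.** *Under the diffeomorphism of Proposition 3.4, we have $\langle c_1(\widetilde F_0),\Sigma_k\rangle=r_k$ for every $k$.*

*Proof.* The sphere $\Sigma_k$ passes through the blocks $\widetilde B_j$ with $\gamma_j\le k\le\gamma_{j+1}$, and through the handles between them. In $\widetilde B_j$ it is a part of the divisor $D_k$, and its orientation is $-\kappa_j$ times the complex one. We compute the degree of the canonical bundle on it.

Let $\Omega$ be the standard invariant holomorphic 2-form on the torus, and put $\omega_i=\chi^{m_i}\Omega$. This form vanishes to order $\langle m_i,\nu_l\rangle-1$ along $D_l$. By (1), for $i\in I_k$ it trivializes the canonical bundle along the open orbit of $D_k$. The form $\omega_{d_{k-1}}$ also trivializes it at $D_{k-1}\cap D_k$, and $\omega_{d_k}$ does so at $D_k\cap D_{k+1}$.

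On the handle $H_j$ we use the nowhere vanishing form $(d\hat X/\hat X)\wedge du$. By (6) and (7), it equals $\pm\omega_{c_j}$ on both adjacent faces. So the handles contribute nothing to the degree.

On the part of $D_k$ in $\widetilde B_j$, the trivializations at the two ends are now $\omega_{i'}$ and $\omega_{i''}$, where
$$i'=\max(c_j,d_{k-1}),\qquad i''=\min(c_{j+1},d_k).$$
By (2), their ratio is $\omega_{i''}/\omega_{i'}=(\chi^{-\mu_k})^{i''-i'}$. The function $\chi^{-\mu_k}$ is the coordinate on $D_k$ that vanishes at $D_{k-1}\cap D_k$. So the canonical bundle has relative degree $i''-i'$ on this part, for the complex orientation. The contribution of this part to $\langle c_1,\Sigma_k\rangle$ is therefore
$$\kappa_j(i''-i')=\sum_{i'\le i<i''}\eta_i.$$
Summing over the blocks gives $\sum_{d_{k-1}\le i<d_k}\eta_i=r_k$. ∎

*Proof (of Theorem 1).* The case $h=0$ was recalled in Section 1.3. For $h\ge1$, the germ $V_\xi$ is reduced, Cohen–Macaulay and independent of $W$, by Lemmas 2.1, 2.2 and 2.4. Proposition 3.2 gives a smoothing of $V_\xi$, and its Milnor fiber $F$ is diffeomorphic to $W$ by Step 4.

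The contact structure on $\partial F=L(p,q)$ is tight because $F$ is Stein. By Lemma 3.3, it is homotopic to the field of complex tangencies on $\partial\widetilde F_0$. Proposition 3.5 and Lemma 1.1 show that it is isotopic to $\xi_r$. ∎

## 4. Final remark

The pieces $\mathbb C\times\mathbb C^*$ allow the complex orientation to be reversed twice along a single sphere. The following example shows how they are used.

**Example.** Take $56/15=[4,4,4]$ and $r=(2,0,2)$, with signs $(+,+,+,-,+,+)$. Then
$$I_1=\{1,2,3\},\qquad I_2=\{3,4,5\},\qquad I_3=\{5,6,7\},\qquad(c_1,c_2)=(4,5).$$
So $V_\xi$ has five components, and the cuts are $(2,2)$ and $(2,3)$.

For the cut $(2,2)$, the surfaces $T_0$ and $T_2$ are quotient singularities of type $\frac14(1,1)$, while $T_1=\mathbb C\times\mathbb C^*$. Choose the rational homology ball smoothing at both singular points. The resulting Milnor fiber has $b_2=1$. It is the non-simply connected filling found by Golla and described in [Fo, Section 3.3].

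Like the classification theorems on which it relies, Theorem 1 identifies the fillings up to diffeomorphism. It makes no claim about their Stein deformation classes. The singularities we construct for virtually overtwisted structures are also reducible, with a number of components that grows with the number of sign changes.

**Question.** Which tight contact structures on lens spaces bound a Milnor fiber of an *irreducible* surface singularity?
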